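\documentclass[11pt]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algorithmic}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\XOS}{\mathrm{XOS}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lst}{\mathcal{L}}
\newcommand{\Alg}{\textsc{Alg}}
\newcommand{\MaxMin}{\textsc{MaxMin}}

\title{\bfseries Approximating Lorenz Domination Under\\ Restricted Additive and Hereditary Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

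\begin{document}
\maketitle

\begin{abstract}
An allocation of indivisible goods is $c$-Lorenz dominating if, for every $k$, its $k$ worst-off agents together receive at least $1/c$ of what the $k$ worst-off agents receive in any other allocation. Such an allocation is simultaneously a $c$-approximation for egalitarian, Nash, and utilitarian welfare, and for every $p$-mean in between. Exact Lorenz domination is known to be attainable under matroid-rank valuations. We show that domination up to a constant factor is attainable whenever the goods have common weights and each agent has her own, arbitrary, downward-closed family of usable bundles. These \emph{hereditary} valuations include those of the restricted Santa Claus problem, as well as all binary $\XOS$ valuations.

We prove that every leximin allocation is $4$-Lorenz dominating, and that an $\alpha$-approximation algorithm for egalitarian welfare can be converted into an algorithm that finds a $(3\alpha+2+\varepsilon)$-Lorenz dominating allocation. This yields, in polynomial time, a factor of $14+\varepsilon$ for restricted additive valuations. Together with a randomized max-min algorithm developed here, it yields $152+\varepsilon$ for all hereditary valuations in the value-oracle model.

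On the negative side, no factor below the golden ratio can be guaranteed for hereditary valuations. For $n$ agents with binary subadditive valuations, no factor below $n/4$ can be guaranteed.
\end{abstract}

\section{Introduction}
To divide indivisible goods by optimization, one must first decide what to optimize. Utilitarian welfare adds up the agents' values, egalitarian welfare takes their minimum, and Nash social welfare takes their geometric mean. The $p$-means, with $p\le 1$, interpolate among the three, and the generalized Gini indices form yet another family. These objectives can favor very different allocations. \emph{Lorenz domination} removes the need to choose among them. It asks that, for each $k$, the total value of the $k$ poorest agents be as large as possible, and an allocation with this property is optimal for every symmetric, concave, and nondecreasing welfare function.

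The approximate form of this requirement has been studied for over two decades in routing and scheduling \cite{KRT01,KK06,GM06}. A central example is load balancing with restricted assignment, in which each job has a fixed size and can run only on certain machines. For this problem, Azar et al.~\cite{AERW04} compute one schedule that is within a factor of two of optimal for all $\ell_p$ norms at once.

The counterpart for goods is the restricted Santa Claus problem \cite{BS06}: each good has a fixed weight and is of use only to certain agents. A long line of work has produced constant-factor approximations for its egalitarian objective \cite{Fei08,AFS12,AKS17}, and the best polynomial-time ratio in the literature is $4+\varepsilon$ \cite{CM19,DRZ20}. These guarantees concern only the poorest agent. To our knowledge, it has remained open whether one allocation can approximate all the welfare objectives within a constant factor. Even for a single finite $p<0$, the $p$-mean guarantees we are aware of in this setting grow polynomially with the number of agents \cite{BBKS20,CGM21}.

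A second line of work gives all goods the same weight and allows richer preferences. Under matroid-rank (i.e., binary submodular) valuations, Babaioff et al.~\cite{BEF21} show that an exactly Lorenz dominating allocation exists and can be computed efficiently; see also \cite{BCIZ20}. Their argument relies on the matroid exchange property. That property fails for the next class in the complement-free hierarchy, binary $\XOS$ valuations. For this class, Barman and Verma~\cite{BV21} find an allocation that approximates both Nash and utilitarian welfare within constant factors.

This paper establishes constant-factor Lorenz domination in a model that contains both settings. Each good has a weight, each agent has a downward-closed family of feasible bundles, and an agent values a set of goods at the weight of its heaviest feasible subset. As an illustration, consider a platform that distributes jobs among workers. Every job has a posted payment and a time slot. A worker can accept a collection of jobs only if she is qualified for each of them and their slots do not overlap. The resulting valuations are in general neither binary nor submodular, and the quantity at stake is exactly the Lorenz curve of the workers' incomes.

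\paragraph{Our Results.} We refer to the valuations just described as \emph{hereditary}. Our algorithms access them only through value queries.

\begin{enumerate}[leftmargin=0.5cm]
\item We show that approximate Lorenz domination is, up to a constant factor, no harder than max-min allocation: an $\alpha$-approximation for egalitarian welfare yields a $(3\alpha+2+\varepsilon)$-Lorenz dominating allocation (Theorem~\ref{thm:reduction}). The resulting polynomial-time guarantees are $14+\varepsilon$ for restricted additive valuations, $102+\varepsilon$ for binary $\XOS$ valuations, and $152+\varepsilon$ for general hereditary valuations (Theorem~\ref{thm:main}).

The starting point is the key idea of Barman and Verma~\cite{BV21}. They let an agent draw on the \emph{union} of the unassigned goods and all much larger bundles, and stop when nobody can double her value in this way. They then count, scale by scale, how many agents can be far below a benchmark allocation. Their condition involves one agent at a time, whereas raising the poorest agent may require a long chain of reallocations. We therefore impose a collective version of it. For each threshold $t$, we pool the unassigned goods and the bundles of value at least $t$. We require that this pool cannot give a constant multiple of $t$ to more agents than currently have value at least $t$. An approximate exchange property (Lemma~\ref{lem:exchange}) turns a violation into an improvement, and a counting argument (Lemma~\ref{lem:counting}) turns the condition into Lorenz domination.

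\item Every leximin allocation is $4$-Lorenz dominating under hereditary valuations, and $3$-Lorenz dominating under binary $\XOS$ valuations (Theorem~\ref{thm:leximin}). All our factors carry over to every $p$-mean and every generalized Gini index (Corollary~\ref{cor:welfare}). As a by-product, this answers the question in \cite{BV21} of approximating $p$-mean welfare under binary $\XOS$ valuations.

\item To apply the reduction beyond additive valuations, we give a $50$-approximation for egalitarian welfare under hereditary valuations (Theorem~\ref{thm:maxmin}).

\item For hereditary valuations, the best factor that can always be guaranteed is at least $(1+\sqrt5)/2$ (Theorem~\ref{thm:golden}). For binary subadditive valuations it is at least $n/4$ (Theorem~\ref{thm:subadditive}). Both bounds hold regardless of computational resources.
\end{enumerate}

\paragraph{Additional Related Work.} Barman and Sundaram~\cite{BS20} approximate all $p$-means within a factor of $40$ by one allocation, using demand queries. They allow subadditive valuations but require all agents to be identical. Chakrabarty and Swamy~\cite{CS19} study simultaneous approximation for minimization problems under symmetric norms.

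For individual objectives, better constants than ours are known. Pyne et al.~\cite{PVYZ26} show that the algorithm of \cite{BV21} is a $6$-approximation for Nash social welfare under binary $\XOS$ valuations. Boehmer and Huang~\cite{BH26} bound the integrality gap of the configuration LP for restricted Santa Claus by $3.4$. Approximating restricted Santa Claus within a factor below two is $\mathrm{NP}$-hard \cite{BD05}, and this hardness carries over to Lorenz domination by taking $k=1$.

Beyond additive valuations, Bamas et al.~\cite{BGR21} obtain an $O(\log\log m)$-approximation for max-min allocation of $m$ goods in the restricted submodular case. Chen et al.~\cite{CFHLZ26} obtain an $O(\sqrt n)$-approximation for subadditive valuations with demand queries. Hereditary set systems have also been studied in connection with maximin shares \cite{LV21,Hum25}; in that work the set system is common to all agents and the weights are personal.

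\section{Notation and Preliminaries}\label{sec:prelims}
There are $n$ agents, indexed by $[n]$, and $m$ goods, indexed by $[m]$. An \emph{allocation} $\A=(A_1,\dots,A_n)$ is a tuple of pairwise disjoint sets of goods; some goods may remain unassigned. Agent $i$ has a valuation $v_i$, and we write $v(\A)\coloneqq(v_1(A_1),\dots,v_n(A_n))$.

\paragraph{Valuation Classes.} Each good $g$ has a positive integer weight $w_g$, given in binary. Let $w(S)\coloneqq\sum_{g\in S}w_g$ and $W\coloneqq w([m])$. The valuations are \emph{hereditary} if each agent $i$ has a nonempty, downward-closed family $\F_i\subseteq 2^{[m]}$ of \emph{feasible} sets such that
\[
v_i(S)=\max\{w(F): F\subseteq S,\ F\in\F_i\}\qquad\text{for all } S\subseteq[m].
\]
Such valuations are monotone, and they satisfy
\begin{equation}\label{eq:split}
v_i(S\cup T)\le v_i(S)+w(T)\qquad\text{for all } S,T\subseteq [m].
\end{equation}
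Two special cases are of particular interest.

\smallskip\noindent
(i) \emph{Restricted additive:} $\F_i=2^{\Gamma_i}$ for a given set $\Gamma_i\subseteq[m]$, so that $v_i(S)=w(S\cap\Gamma_i)$.

\smallskip\noindent
(ii) \emph{Binary $\XOS$:} all weights equal one. By the characterization in \cite{BV21}, these are precisely the $\XOS$ valuations whose marginal values lie in $\{0,1\}$.

\smallskip
A value query returns $v_i(S)$ for a given agent $i$ and set $S$. Following \cite{BV21}, we call an allocation \emph{non-wasteful} if $A_i\in\F_i$, and hence $v_i(A_i)=w(A_i)$, for all $i$. The next proposition, proved in Appendix~\ref{app:prelims}, lets us make any allocation non-wasteful without changing its values.

\begin{proposition}\label{prop:clean}
Given $i$ and $S$, a feasible set $F\subseteq S$ with $w(F)=v_i(S)$ can be found using $|S|+1$ value queries.
\end{proposition}

\paragraph{Lorenz domination and welfare.} For $x\in\mathbb{R}_+^n$ and $0\le k\le n$, let $L_k(x)$ be the sum of the $k$ smallest entries of $x$. The increments of $k\mapsto L_k(x)$ are nondecreasing, so this map is convex. We abbreviate $L_k(v(\A))$ to $L_k(\A)$.

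\begin{definition}
An allocation $\A$ is \emph{$c$-Lorenz dominating} if $c\,L_k(\A)\ge L_k(\B)$ for every allocation $\B$ and every $k\in[n]$.
\end{definition}

The \emph{egalitarian welfare} of $\A$ is $L_1(\A)$. An allocation is \emph{leximin} if its vector of values, sorted in nondecreasing order, is lexicographically maximum. The following consequence of majorization is standard; Appendix~\ref{app:prelims} includes a proof.

\begin{proposition}\label{prop:welfare}
Let $\Phi:\mathbb{R}_+^n\to\mathbb{R}$ be symmetric, concave, and nondecreasing. If $\A$ is $c$-Lorenz dominating, then $\Phi(c\,v(\A))\ge\Phi(v(\B))$ for every allocation $\B$.
\end{proposition}

For restricted additive valuations we will use the following result as a black box.

\begin{theorem}[\cite{CM19,DRZ20}]\label{thm:santa}
For every fixed $\delta>0$, there is a deterministic polynomial-time $(4+\delta)$-approximation algorithm for egalitarian welfare under restricted additive valuations.
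\end{theorem}

\section{Approximation Algorithm for Lorenz Domination}\label{sec:lorenz}
Throughout, let $\kappa\coloneqq2$ if all weights equal one and $\kappa\coloneqq3$ otherwise. For a non-wasteful allocation $\A$ and a threshold $t>0$, define
\[
P_t(\A)\coloneqq\{i\in[n]: v_i(A_i)<t\}\qquad\text{and}\qquad K_t(\A)\coloneqq\bigcup_{i\in P_t(\A)}A_i .
\]
The agents in $P_t(\A)$ are poor at threshold $t$, and their goods $K_t(\A)$ are protected. All remaining goods form a common pool. The algorithm aims for the following property.

\begin{definition}
A non-wasteful allocation $\A$ is \emph{$\gamma$-stable at $t$} if, for every allocation $\B$, at least $|P_t(\A)|$ agents $i$ satisfy $v_i(B_i\setminus K_t(\A))<\gamma t$.
\end{definition}

Note that these agents need not be the ones in $P_t(\A)$; only their number matters.

Stability can be tested with a max-min algorithm. When $P_t(\A)\neq\emptyset$, let $\I(\A,t)$ be the instance that consists of all $n$ agents, the goods outside $K_t(\A)$, and $|P_t(\A)|-1$ \emph{dummy} goods of weight $\lceil\kappa\alpha t\rceil$ each. Here $\alpha$ is the approximation ratio of the max-min algorithm. A set is feasible for agent $i$ in $\I(\A,t)$ iff its non-dummy part lies in $\F_i$. This instance is hereditary, it is restricted additive if the original instance is, and each of its value queries can be answered by one query to $v_i$.

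Algorithm~\ref{alg:main} goes through the thresholds in increasing order. At each threshold it repeatedly asks whether the pool can serve one more agent than it does at present. If so, it reduces the number of poor agents by means of Lemma~\ref{lem:exchange}.

\begin{algorithm}[ht]
\caption{\Alg}\label{alg:main}
\textbf{Input:} A hereditary instance, an $\alpha$-approximation algorithm \MaxMin{} for egalitarian welfare, and $\varepsilon\in(0,1]$\\
\textbf{Output:} An allocation $\A$
\begin{algorithmic}[1]
\STATE Set $\gamma=\kappa\alpha+1$, $\rho=1+\varepsilon/(\gamma+1)$, and $t_j=\rho^j/\gamma$; let $J$ be the least index with $t_J>W$
\STATE Initialize $\A=(\emptyset,\dots,\emptyset)$
\FOR{$t=t_0,t_1,\dots,t_J$}
\WHILE{$P_t(\A)\ne\emptyset$ and \MaxMin{} on $\I(\A,t)$ gives every agent value at least $\kappa t$}\label{line:while}
\STATE Obtain $\Y$ from the output of \MaxMin{} by emptying every bundle that contains a dummy good\label{line:Y}
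\STATE Replace $\A$ by the allocation that Lemma~\ref{lem:exchange} computes from $\A$, $\Y$, and $t$\label{line:update}
\ENDWHILE
\ENDFOR
\RETURN $\A$
\end{algorithmic}
\end{algorithm}

The allocation $\Y$ in Line~\ref{line:Y} serves more agents than $\A$ does, but it may abandon some whom $\A$ serves. The first lemma shows that a slack of $\kappa$ suffices to repair this. It takes the place of the matroid exchange property.

\begin{lemma}\label{lem:exchange}
Let $\A$ be non-wasteful, let $t>0$, and write $R\coloneqq[n]\setminus P_t(\A)$. Let $\Y$ be an allocation that uses no good of $K_t(\A)$ and gives value at least $\kappa t$ to more than $|R|$ agents. Then one can compute, in polynomial time, an agent $i^*\in P_t(\A)$ and a non-wasteful allocation in which every agent in $R\cup\{i^*\}$ has value at least $t$ and every other agent has the same bundle as in $\A$.
\end{lemma}
\begin{proof}
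By Proposition~\ref{prop:clean}, we may assume that $\Y$ is non-wasteful. Let $Q\coloneqq\{i: w(Y_i)\ge\kappa t\}$, so that $|Q|>|R|$. For each $j\in R$, fix an inclusion-minimal set $X_j\subseteq A_j$ with $w(X_j)\ge t$. For $Z\subseteq R$, write $X(Z)\coloneqq\bigcup_{j\in Z}X_j$.

We grow a set $Z\subseteq R$ of agents who fall back on their old goods. An agent $i\in Q$ is \emph{blocked} if $w(Y_i\setminus X(Z))<t$. Start with $Z=R\setminus Q$. As long as some agent in $(R\cap Q)\setminus Z$ is blocked, add her to $Z$. Blocked agents remain blocked as $Z$ grows. Hence, at termination, the set $D$ of blocked agents satisfies $D\cap R=Z\cap Q$. We claim that
\begin{equation}\label{eq:blocked}
|D|\le|Z|.
\end{equation}

First consider general weights, where $\kappa=3$. Call a good \emph{heavy} if its weight is at least $t$. Assign a charge of $2t$ to each heavy good and a charge of $w_g$ to every other good $g$. By minimality, each $X_j$ is either a single heavy good, or contains no heavy good and weighs less than $2t$. Thus $X(Z)$ has total charge at most $2t|Z|$. For a blocked agent $i$, the set $Y_i\cap X(Z)$ weighs more than $2t$. Its charge is therefore at least $2t$, whether or not it contains a heavy good. Since the sets $Y_i$ are disjoint, \eqref{eq:blocked} follows.

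For unit weights, where $\kappa=2$, each $X_j$ has exactly $\lceil t\rceil$ goods. Each $Y_i$ with $i\in Q$ has at least $2t>2\lceil t\rceil-2$ goods, and hence at least $2\lceil t\rceil-1$. A blocked agent keeps at most $\lceil t\rceil-1$ of them, so she loses at least $\lceil t\rceil$ goods to $X(Z)$. Again \eqref{eq:blocked} follows.

Subtracting $|D\cap R|=|Z\cap Q|$ from both sides of \eqref{eq:blocked} gives
\[
|D\setminus R|\le|Z\setminus Q|=|R\setminus Q|<|Q\setminus R|.
\]
So some agent $i^*\in Q\setminus R$ is not blocked. The agents in $R\setminus Z$ also belong to $Q$ and are not blocked. Give $X_j$ to each $j\in Z$, give $Y_i\setminus X(Z)$ to each $i\in(R\setminus Z)\cup\{i^*\}$, and let all other agents keep their bundles. The new bundles are pairwise disjoint and avoid $K_t(\A)$, which contains all the retained bundles. Each new bundle weighs at least $t$, and it is feasible because it is a subset of a feasible set.
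\end{proof}

The next lemma shows that stability at geometrically spaced thresholds implies Lorenz domination. The protected sets are nested, and so a protected good has to be paid for only once, rather than once per threshold.

\begin{lemma}\label{lem:counting}
Let $\gamma\ge1$ and $\rho>1$, and let $t_j=\rho^j/\gamma$ for $0\le j\le J$, where $t_J>W$. If $\A$ is $\gamma$-stable at each of $t_0,\dots,t_J$, then $\A$ is $(\gamma+1)\rho$-Lorenz dominating.
\end{lemma}
\begin{proof}
Index the agents so that the values $a_i\coloneqq v_i(A_i)$ satisfy $a_1\le\dots\le a_n$. Let $s_i$ be the smallest threshold that exceeds $a_i$. Define $\widehat a_i\coloneqq s_i$ if $a_i>0$, and $\widehat a_i\coloneqq0$ otherwise. Values are integers and $t_0\le1$, so $s_i=t_0$ iff $a_i=0$. It follows that $\widehat a_i$ is determined by $s_i$ and that $a_i\le\widehat a_i\le\rho\,a_i$. Fix an allocation $\B$. It suffices to prove that
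\begin{equation}\label{eq:prefix}
L_k(\B)\le(\gamma+1)\sum_{i=1}^k\widehat a_i\qquad\text{for all } 0\le k\le n.
\end{equation}

Call $k$ a \emph{breakpoint} if $k\in\{0,n\}$ or $s_k<s_{k+1}$. Between consecutive breakpoints, the right side of \eqref{eq:prefix} is affine in $k$ and the left side is convex. Hence we only need to consider a breakpoint $k\ge1$. For such a $k$ we have $P_{s_k}(\A)=\{1,\dots,k\}$. As $\A$ is non-wasteful, the set $K\coloneqq K_{s_k}(\A)$ has weight $w(K)=\sum_{i\le k}a_i$.

Let $r_1\le\dots\le r_n$ be the numbers $v_\ell(B_\ell\setminus K)$, for $\ell\in[n]$, in sorted order. For each $i\le k$, we have $|P_{s_i}(\A)|\ge i$ and $K_{s_i}(\A)\subseteq K$. Stability at $s_i$ and monotonicity of the valuations thus give $r_i<\gamma s_i$. If $a_i=0$, this reads $r_i<1$, and so $r_i=0$. In either case $r_i\le\gamma\,\widehat a_i$.

Let $S$ be a set of $k$ agents who attain $r_1,\dots,r_k$. By \eqref{eq:split} and the disjointness of the bundles in $\B$,
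\[
L_k(\B)\le\sum_{\ell\in S}v_\ell(B_\ell)\le\sum_{i=1}^k r_i+\sum_{\ell\in S}w(B_\ell\cap K)\le\gamma\sum_{i=1}^k\widehat a_i+w(K)\le(\gamma+1)\sum_{i=1}^k\widehat a_i .
\]
This proves \eqref{eq:prefix}.
\end{proof}

We now turn to the running time. In Line~\ref{line:Y}, at most $|P_t(\A)|-1$ bundles are emptied. Hence $\Y$ gives value at least $\kappa t$ to more than $n-|P_t(\A)|$ agents, and Lemma~\ref{lem:exchange} applies in Line~\ref{line:update}.

\begin{lemma}\label{lem:time}
The number of calls that \Alg{} makes to \MaxMin{}, and the rest of its running time, are polynomial in $n$, $m$, $\alpha$, $1/\varepsilon$, and $\log W$.
\end{lemma}
\begin{proof}
There are $O(\gamma\varepsilon^{-1}\log(\gamma W))$ thresholds, each of polynomial bit length. Every iteration of the while-loop reduces $|P_t(\A)|$ by one, so there are at most $n$ iterations per threshold.
\end{proof}

Updates made at a later threshold can release goods that were protected at an earlier one. The proof below shows that this costs only an additive one in the stability parameter, so earlier thresholds never have to be revisited.

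\begin{theorem}\label{thm:reduction}
The allocation returned by \Alg{} is $(\kappa\alpha+2+\varepsilon)$-Lorenz dominating.
\end{theorem}
\begin{proof}
Let $\A$ be the returned allocation. Since $(\gamma+1)\rho=\kappa\alpha+2+\varepsilon$, it suffices by Lemma~\ref{lem:counting} to show that $\A$ is $(\kappa\alpha+1)$-stable at every threshold $t=t_j$. Fix $t$ and an allocation $\B$. Let $\A'$ be the allocation at the end of the while-loop for $t$, and write $P'\coloneqq P_t(\A')$ and $K'\coloneqq K_t(\A')$.

We first show that at least $|P'|$ agents $i$ satisfy
\begin{equation}\label{eq:witness}
v_i(B_i\setminus K')<\kappa\alpha t.
\end{equation}
Suppose that fewer do; in particular, $P'\ne\emptyset$. In $\I(\A',t)$, give a dummy good to each agent who satisfies \eqref{eq:witness}, and give $B_i\setminus K'$ to every other agent $i$. This allocation has egalitarian welfare at least $\kappa\alpha t$. Then \MaxMin{} would have given every agent at least $\kappa t$, and the loop would not have ended.

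Next, write $P\coloneqq P_t(\A)$ and $K\coloneqq K_t(\A)$. In each update at a later threshold $t'>t$, every agent either keeps her bundle or ends up with value at least $t'$. Therefore $P\subseteq P'$, and the agents in $P$ have the same bundles in $\A$ as in $\A'$. So $K'\setminus K$ is the union of the bundles $A'_i$ with $i\in P'\setminus P$, each of which weighs less than $t$. Consequently, at most $|P'|-|P|$ agents $i$ have $w(B_i\cap(K'\setminus K))\ge t$.

Discard these agents from among those who satisfy \eqref{eq:witness}. At least $|P|$ agents remain. For each of them, \eqref{eq:split} gives
\[
v_i(B_i\setminus K)\le v_i(B_i\setminus K')+w(B_i\cap(K'\setminus K))<(\kappa\alpha+1)t,
\]
as required.
\end{proof}

Our main result combines this reduction with two max-min algorithms.

\begin{theorem}\label{thm:main}
Fix $\varepsilon\in(0,1]$.
\begin{enumerate}[label=(\roman*)]
\item Under restricted additive valuations, a $(14+\varepsilon)$-Lorenz dominating allocation can be computed in deterministic polynomial time.
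\item Under hereditary valuations, a $(152+\varepsilon)$-Lorenz dominating allocation can be computed in expected polynomial time using value queries. Under binary $\XOS$ valuations, the factor is $102+\varepsilon$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), run \Alg{} with accuracy $\varepsilon/2$, taking \MaxMin{} from Theorem~\ref{thm:santa} with $\delta=\varepsilon/6$. For (ii), take \MaxMin{} from Theorem~\ref{thm:maxmin} below, for which $\alpha=50$. In both cases the claim follows from Theorem~\ref{thm:reduction} and Lemma~\ref{lem:time}.
\end{proof}

\section{Leximin and Welfare Guarantees}
Under matroid-rank valuations, leximin allocations are exactly Lorenz dominating \cite{BEF21}. This section shows that, up to a small constant, the same holds for arbitrary set systems and arbitrary weights.

\begin{theorem}\label{thm:leximin}
Every leximin allocation is $4$-Lorenz dominating under hereditary valuations, and $3$-Lorenz dominating under binary $\XOS$ valuations.
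\end{theorem}
\begin{proof}
Let $\A$ be leximin and, without loss of generality, non-wasteful. Suppose that $\A$ is not $\kappa$-stable at some $t>0$, and let $\B$ be an allocation that witnesses this. Write $p\coloneqq|P_t(\A)|$. The bundles $B_i\setminus K_t(\A)$ give value at least $\kappa t$ to more than $n-p$ agents, so Lemma~\ref{lem:exchange} applies to them.

In the resulting allocation, the values below $t$ are those of $\A$ with one of them removed. Hence each of the first $p-1$ entries of the sorted value vector is at least as large as before. The $p$th entry is now at least $t$, so it is strictly larger than before. This contradicts the choice of $\A$.

Thus $\A$ is $\kappa$-stable at every $t>0$. By Lemma~\ref{lem:counting}, it is $(\kappa+1)\rho$-Lorenz dominating for every $\rho>1$. Letting $\rho$ tend to one completes the proof.
\end{proof}

The \emph{$p$-mean} of $x\in\mathbb{R}_+^n$ is $(\frac1n\sum_i x_i^p)^{1/p}$. It is extended by continuity to $p=0$ (Nash social welfare), to $p=-\infty$ (egalitarian welfare), and to vectors with zero entries. A \emph{generalized Gini index} is a nonnegative linear combination of $L_1,\dots,L_n$.

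\begin{corollary}\label{cor:welfare}
Each allocation in Theorems~\ref{thm:main} and~\ref{thm:leximin} approximates, within the factor stated there, the optimal $p$-mean welfare for all $p\in[-\infty,1]$ and the optimum of every generalized Gini index.
\end{corollary}
\begin{proof}
These functions are symmetric, concave, nondecreasing, and homogeneous of degree one. Apply Proposition~\ref{prop:welfare}.
\end{proof}

\section{Egalitarian Welfare for Hereditary Valuations}\label{sec:maxmin}
The algorithms of Theorem~\ref{thm:santa} are stated for additive valuations. This section supplies a max-min algorithm for all hereditary valuations.

\begin{theorem}\label{thm:maxmin}
Under hereditary valuations, there is a randomized algorithm that always returns a $50$-approximation to the optimal egalitarian welfare, and runs in expected polynomial time in the value-oracle model.
\end{theorem}

We follow the outline of Bansal and Sviridenko~\cite{BS06}: solve a configuration LP, use the large goods to form groups of agents, and select one bundle of small goods per group.

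Fix a rational target $t>0$. A good is \emph{large} if its weight is at least $t$, and \emph{small} otherwise. Let $E$ be the set of pairs $(i,g)$ such that $g$ is large and $\{g\}\in\F_i$. Let $\C_i$ consist of the sets $F\in\F_i$ that contain only small goods and satisfy $2t\le w(F)<3t$. Consider the following system in nonnegative variables $y_{ig}$, for $(i,g)\in E$, and $x_{iF}$, for $F\in\C_i$:
\begin{equation}\label{eq:lp}
\begin{aligned}
\textstyle\sum_g y_{ig}+\sum_{F}x_{iF}&=1&&\text{for every agent } i,\\
\textstyle\sum_i y_{ig}&\le1&&\text{for every large good } g,\\
\textstyle\sum_i\sum_{F\ni g}x_{iF}&\le\tfrac1{16}&&\text{for every small good } g.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:lp}
In polynomial time, one can either find a solution of \eqref{eq:lp} with polynomial support, or correctly conclude that the optimal egalitarian welfare is less than $50t$.
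\end{lemma}
\begin{proof}
We may relax the equalities to ``$\ge1$'', since the variables can be scaled down afterwards. By Farkas' lemma, the relaxed system is infeasible iff there are nonnegative numbers $(u_i)_{i\in[n]}$ and $(p_g)_{g\in[m]}$ such that
\begin{equation}\label{eq:dual}
\sum_i u_i\ge1+\sum_g p_g,\qquad p_g\ge u_i\ \text{ for }(i,g)\in E,\qquad 16\,p(F)\ge u_i\ \text{ for all } i \text{ and } F\in\C_i,
\end{equation}
where $p(F)\coloneqq\sum_{g\in F}p_g$. We run the ellipsoid method on \eqref{eq:dual}. Nonnegativity and the first two families of constraints are checked directly, so suppose that the current point $(u,p)$ satisfies them. For each agent $i$ with $u_i>0$, query the value of
\[
S_i\coloneqq\{g \text{ small}: 48\,t\,p_g\le u_i w_g\}.
\]
If $v_i(S_i)\ge2t$, use Proposition~\ref{prop:clean} to find a feasible subset of $S_i$ of weight at least $2t$, and shrink it to an inclusion-minimal such set $F$. Its goods are small, so $w(F)<3t$ and $F\in\C_i$. Moreover, $p(F)\le u_i\,w(F)/(48t)<u_i/16$. We have thus found a violated constraint.

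If no agent has $u_i>0$ and $v_i(S_i)\ge2t$, we stop and conclude that the optimum is less than $50t$. To justify this, suppose that some non-wasteful allocation $(O_1,\dots,O_n)$ gives every agent at least $50t$. Since $\sum_i p(O_i)<\sum_i u_i$, some agent $i$ has $p(O_i)<u_i$, and in particular $u_i>0$. The set $O_i$ contains no large good $g$, for otherwise $(i,g)\in E$ and $p_g\ge u_i$. Each $g\in O_i\setminus S_i$ therefore has $w_g<48\,t\,p_g/u_i$, and so $w(O_i\setminus S_i)<48t$. Hence $v_i(S_i)\ge w(O_i\cap S_i)>2t$, a contradiction.

If we never stop in this way, the ellipsoid method produces polynomially many constraints of \eqref{eq:dual} that are jointly infeasible \cite{GLS88}. By Farkas' lemma, \eqref{eq:lp} then has a solution that uses only the sets $F$ occurring in those constraints. We find it by solving a linear program of polynomial size.
\end{proof}

The second step is the clustering lemma of \cite{BS06}. For completeness, we prove the version we need in Appendix~\ref{app:maxmin}.

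\begin{lemma}\label{lem:groups}
Given a solution $(x,y)$ of \eqref{eq:lp}, one can find in polynomial time disjoint groups of agents $N_1,\dots,N_q$, possibly with $q=0$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\sum_{i\in N_h}\sum_F x_{iF}\ge\frac12$ for every $h\in[q]$;
\item for any choice of one agent from each group, all the unchosen agents in $[n]$ can be matched, in polynomial time, to distinct large goods using pairs in $E$.
\end{enumerate}
\end{lemma}

For the third step we use an insert-and-delete process, analyzed in the style of entropy compression \cite{MT10,GKM13}. The constant $\frac14$ in its analysis parallels the threshold of Wanless and Wood~\cite{WW22} for independent transversals. As in \cite{BGR21}, a contested good goes to the lighter bundle. To handle weighted overlaps, we give each selected bundle a random tolerance; see \cite{HS19} for a different treatment of weighted constraints.

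\begin{lemma}\label{lem:select}
Let $\Lst_1,\dots,\Lst_q$ be explicit lists of nonempty sets of goods, and let $\pi_h$ be a rational probability distribution on $\Lst_h$. Suppose that $\sum_h\Pr_{F\sim\pi_h}[g\in F]\le\frac18$ for every good $g$. Then one can find, in expected polynomial time, sets $F_h\in\Lst_h$ and pairwise disjoint subsets $\widehat F_h\subseteq F_h$ with $w(\widehat F_h)>w(F_h)/2$ for all $h\in[q]$.
\end{lemma}
\begin{proof}
Treat all list entries as distinct objects, and order them by nondecreasing weight, breaking ties in a fixed way. For entries $F$ and $F'$ of different lists, let $d(F,F')\coloneqq2\,w(F\cap F')$ if $F'$ precedes $F$, and $d(F,F')\coloneqq0$ otherwise.

A \emph{state} $\sigma$ consists of an index set $I\subseteq[q]$ and, for each $h\in I$, an entry $F_h\in\Lst_h$ and a \emph{tolerance} $\tau_h\in\{0,1,\dots,w(F_h)-1\}$. The state is \emph{valid} if
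\begin{equation}\label{eq:valid}
\sum_{j\in I\setminus\{h\}}d(F_h,F_j)\le\tau_h\qquad\text{for every } h\in I.
\end{equation}
A valid state with $I=[q]$ proves the lemma. Indeed, obtain $\widehat F_h$ from $F_h$ by removing all goods that lie in a selected entry preceding $F_h$. These sets are disjoint, and $F_h$ loses weight at most $\tau_h/2<w(F_h)/2$.

\medskip\noindent
\emph{The process.} Start from the empty state. While $I\ne[q]$, let $h$ be the smallest index outside $I$. Draw $F\sim\pi_h$, and draw $\tau$ uniformly from $\{0,\dots,w(F)-1\}$. If adding $(F,\tau)$ at index $h$ gives a valid state, add it. Otherwise the step \emph{fails}, and we blame one index $j\in I$ as follows.
\begin{enumerate}[label=(\alph*)]
\item If $\sum_{\ell\in I}d(F,F_\ell)>\tau$, blame the smallest $j\in I$ with $\sum_{\ell\in I,\,\ell\le j}d(F,F_\ell)>\tau$.
\item If not, blame the smallest $j\in I$ whose inequality in \eqref{eq:valid} would be broken by adding $F$.
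\end{enumerate}
After a failure, discard $(F,\tau)$ and delete index $j$ from the state. The state is valid at all times.

\medskip\noindent
\emph{Probability of a record.} For $h\ne j$, define
\[
\lambda(h,j)\coloneqq\sum_{F\in\Lst_h}\sum_{F'\in\Lst_j}\pi_h(F)\,\pi_j(F')\,\frac{2\,w(F\cap F')}{\max\{w(F),w(F')\}}.
\]
The hypothesis of the lemma gives
\begin{equation}\label{eq:quarter}
\sum_{j\ne h}\lambda(h,j)\le\sum_{F\in\Lst_h}\pi_h(F)\,\frac{2}{w(F)}\sum_{g\in F}w_g\sum_{j\neq h}\Pr_{F'\sim\pi_j}[g\in F']\le\frac14 .
\end{equation}
The \emph{record} of a run lists, for each step, either ``success'' or the blamed index. It determines the set $I$ and the index $h$ at every step. For a record $r$, let $\Lambda(r)$ be the product of $\lambda(h,j)$ over its failed steps. For a state $\sigma$ with index set $I$, let $\mu(\sigma)\coloneqq\prod_{h\in I}\pi_h(F_h)/w(F_h)$. We claim that, for every record $r$ of length $N$ and every state $\sigma$,
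\begin{equation}\label{eq:record}
\Pr[\text{the first $N$ steps have record $r$ and end in $\sigma$}]\le\Lambda(r)\,\mu(\sigma).
\end{equation}

We use induction on $N$; the case $N=0$ is immediate. Let $r^-$ be $r$ without its last step, and let $h$ be the index tried in that step. If the step is a success, the previous state is $\sigma$ with index $h$ deleted. The pair stored at $h$ is drawn with probability $\pi_h(F_h)/w(F_h)$, and \eqref{eq:record} follows.

Suppose instead that the step blames $j$. Then the previous state consists of $\sigma$ and some pair $(F',\tau')$ at index $j$, and the step draws some pair $(F,\tau)$. By induction, the probability of any one such possibility is at most
\[
\Lambda(r^-)\,\mu(\sigma)\cdot\frac{\pi_j(F')}{w(F')}\cdot\frac{\pi_h(F)}{w(F)}.
\]
Fix $F$ and $F'$, and count the pairs $(\tau,\tau')$ for which the previous state is valid and $j$ is blamed. Below, $\ell$ ranges over the index set of $\sigma$.
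\begin{itemize}
\item Rule (a) requires $a\le\tau<a+d(F,F')$, where $a\coloneqq\sum_{\ell<j}d(F,F_\ell)$.
\item Rule (b) requires $b\le\tau'<b+d(F',F)$, where $b\coloneqq\sum_{\ell}d(F',F_\ell)$.
\end{itemize}
The integers $a$ and $b$ do not depend on $\tau$ or $\tau'$. So the fraction of pairs counted is at most
\[
\frac{d(F,F')}{w(F)}+\frac{d(F',F)}{w(F')}=\frac{2\,w(F\cap F')}{\max\{w(F),w(F')\}}.
\]
Summing over $F$ and $F'$ gives the bound $\Lambda(r^-)\,\mu(\sigma)\,\lambda(h,j)=\Lambda(r)\,\mu(\sigma)$. This proves \eqref{eq:record}. Since $\mu$ sums to one over the states with any given index set, record $r$ has probability at most $\Lambda(r)$.

\medskip\noindent
\emph{Termination.} If the process is unfinished after $N$ steps, then $|I|$ has followed a $\pm1$ walk from $0$ within $\{0,\dots,q-1\}$. Such a walk has at least $(N-q)/2$ downward steps. Fix the walk, and sum $\Lambda(r)$ over the blamed indices, from the last failure to the first. By \eqref{eq:quarter}, the walk has probability at most $4^{-(N-q)/2}=2^{q-N}$.

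From any starting point, a simple symmetric random walk leaves $\{0,\dots,q-1\}$ within $(q+1)^2/4$ steps in expectation. By Markov's inequality, it stays inside for $(q+1)^2$ steps with probability at most $\frac14$. Hence, for $N=s(q+1)^2$ with $s$ a positive integer, there are at most $2^N4^{-s}$ walks of the above kind. The process is therefore unfinished after $s(q+1)^2$ steps with probability at most $2^q4^{-s}$, and the expected number of steps is $O(q^3)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:maxmin}}
Given $t$, apply Lemma~\ref{lem:lp}. If it returns a solution $(x,y)$, form the groups of Lemma~\ref{lem:groups}. Let $\Lst_h$ contain one entry $F$, labeled by agent $i$, for each $i\in N_h$ and each $F$ with $x_{iF}>0$. Give this entry a probability proportional to $x_{iF}$. By Lemma~\ref{lem:groups}(i), that probability is at most $2x_{iF}$. The last constraint of \eqref{eq:lp} then shows that the hypothesis of Lemma~\ref{lem:select} holds.

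Give each resulting set $\widehat F_h$ to the agent who labels $F_h$. This set is feasible for her and weighs more than $w(F_h)/2\ge t$. By Lemma~\ref{lem:groups}(ii), every other agent can be given her own large good. No large good lies in any $\widehat F_h$, so we obtain an allocation with egalitarian welfare at least $t$.

Thus, for any positive integer $T$, taking $t=T/50$ either yields egalitarian welfare at least $T/50$ or shows that the optimum is less than $T$. The first outcome is trivially available for $T=0$, and the second for $T=W+1$. Binary search finds an integer $T$ with the first outcome at $T$ and the second at $T+1$. The optimum is an integer, so it is at most $T$, and the allocation found for $T$ is a $50$-approximation. \qed

\section{Lower Bounds}
We first show that, unlike for matroids, some constant loss is unavoidable.

\begin{theorem}\label{thm:golden}
For every $c<\varphi\coloneqq(1+\sqrt5)/2$, there is a hereditary instance with no $c$-Lorenz dominating allocation.
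\end{theorem}
\begin{proof}
Let $a<b$ be positive integers. There are light goods $\ell_1,\dots,\ell_n$ of weight $a$ and heavy goods $h_1,\dots,h_n$ of weight $b$. The maximal feasible sets of agent $1$ are $\{\ell_1\}$ and $\{h_1\}$. Those of agent $i\ge2$ are $\{h_{i-1},\ell_i\}$ and $\{h_i\}$.

Giving $h_i$ to each agent $i$ achieves $L_1=b$. Giving $\{h_{i-1},\ell_i\}$ to each $i\ge2$ achieves $L_n\ge(n-1)(a+b)$. Now let $\A$ be any non-wasteful allocation. If $L_1(\A)>a$, then agent $1$ holds $\{h_1\}$, and by induction each agent $i$ holds $\{h_i\}$. So either $L_1(\A)\le a$ or $L_n(\A)=nb$. Hence $\A$ can be $c$-Lorenz dominating only if
\[
c\ge\min\left\{\frac ba,\ \Bigl(1-\frac1n\Bigr)\Bigl(1+\frac ab\Bigr)\right\}.
\]
The right side tends to $\varphi$ as $b/a\to\varphi$ and $n\to\infty$.
\end{proof}

Next, we show that Theorem~\ref{thm:leximin} does not extend from binary $\XOS$ to \emph{binary subadditive} valuations, i.e., subadditive valuations with all marginal values in $\{0,1\}$. Barman and Verma~\cite{BV21} separate these two classes by query complexity. For Lorenz domination, the separation already holds at the level of existence.

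\begin{theorem}\label{thm:subadditive}
For every $n\geq 2$, there is an instance with $n$ agents and binary subadditive valuations in which no allocation is $c$-Lorenz dominating for any $c<n/4$.
\end{theorem}
\begin{proof}
Let $d\coloneqq2n$, $m\coloneqq d^n$, and $v_i(S)\coloneqq\lceil|S|/d^{\,n-i}\rceil$. These valuations are subadditive and have binary marginals, and $v_i([m])=d^i$.

In any allocation $\A$, some agent $k$ receives at most $m/n$ goods, and so $v_k(A_k)\le d^k/n=2d^{k-1}$. Considering agents $1,\dots,k$ gives
\[
L_k(\A)\le2d^{k-1}+\sum_{i<k}d^i\le4d^{k-1}.
\]
Now let $\B$ give $m/(2d^{\,i-k})$ goods to each agent $i\ge k$. These numbers are integers whose sum is at most $m$, and each such agent has value $d^k/2=nd^{k-1}$. Any set of $k$ agents contains an agent $i\ge k$. Hence $L_k(\B)\ge nd^{k-1}\ge\frac n4L_k(\A)$.
\end{proof}

The same proof applies to the additive valuations $|S|/d^{\,n-i}$. So the assumption that the weights are common to all agents cannot be dropped either.

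\section{Conclusion and Future Work}
Under hereditary valuations, a single efficiently computable allocation approximates every prefix of the Lorenz curve within a constant factor. The constants are not known to be tight. The best factor that can always be guaranteed lies between $(1+\sqrt5)/2$ and $4$. For restricted additive valuations, the best polynomial-time factor lies between $2$ (unless $\mathrm{P}=\mathrm{NP}$) and $14+\varepsilon$. By Theorem~\ref{thm:reduction}, any progress on max-min allocation immediately improves our algorithmic bounds. It would be especially useful to have a deterministic, combinatorial replacement for Theorem~\ref{thm:maxmin}.

\appendix
\section{Missing Proofs from Section~\ref{sec:prelims}}\label{app:prelims}

\begin{proof}[Proof of Proposition~\ref{prop:clean}]
Scan the goods of $S$ once, and delete a good whenever the remaining set still has value $v_i(S)$. Let $F$ be the final set, so that $v_i(F)=v_i(S)$. By monotonicity, $v_i(F\setminus\{g\})<v_i(S)$ for every $g\in F$. Hence a heaviest feasible subset of $F$ omits no good of $F$. That is, $F$ is feasible and $w(F)=v_i(S)$.
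\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:welfare}]
Let $x\coloneqq c\,v(\A)$ and $y\coloneqq v(\B)$, so that $L_k(x)\ge L_k(y)$ for all $k$. By continuity, there is a $\theta\ge0$ such that the vector $z$ with $z_i\coloneqq\min\{x_i,\theta\}$ has $L_n(z)=L_n(y)$. Let $k_0$ be the number of entries of $x$ that are at most $\theta$. For $k\le k_0$ we have $L_k(z)=L_k(x)\ge L_k(y)$. On $\{k_0,\dots,n\}$, the map $k\mapsto L_k(z)$ is affine and $k\mapsto L_k(y)$ is convex. The inequality $L_k(z)\ge L_k(y)$ holds at both ends of this range, and hence throughout it.

Thus $y$ majorizes $z$. By the theorems of Hardy--Littlewood--P\'olya and Birkhoff \cite[Chapter~2]{MOA11}, $z$ is a convex combination of permutations of $y$. Symmetry and concavity give $\Phi(z)\ge\Phi(y)$, and monotonicity gives $\Phi(x)\ge\Phi(z)$.
\end{proof}

\section{Missing Proof from Section~\ref{sec:maxmin}}\label{app:maxmin}

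\begin{proof}[Proof of Lemma~\ref{lem:groups}]
Consider the bipartite graph of pairs $(i,g)$ with $y_{ig}>0$. While it contains a cycle, alternately increase and decrease $y$ along the cycle, by equal amounts, until some edge vanishes. This preserves the sum of $y$ at every vertex. So we may assume that the graph is a forest. Discard the isolated goods, and root each tree at an agent.

For each good that has children, keep the edge to one child with the largest $y$-value, and delete the edges to its other children. Every deleted edge has $y$-value at most $\frac12$. Each good keeps the edge to its parent, and so it now has degree one or two. In each component of the new forest, the topmost vertex is an agent, and she is the only agent of the component who may have lost an edge. She has lost at most one, namely the edge to her former parent.

Suppose that a component contains a good of degree one. Re-root the component at this good. Then every agent in it has a parent good, and no good has two children. Match each of these agents to her parent.

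In every other component, all goods have degree two. Declare the agents of such a component to be a group $N_h$. Being a tree, the component has exactly $|N_h|-1$ goods. Hence $\sum_{i\in N_h}\sum_g y_{ig}\le|N_h|-1+\frac12$, and the first constraint of \eqref{eq:lp} gives (i). For (ii), re-root the component at the chosen agent and match every other agent in it to her parent good. These goods are distinct because each has degree two.
\end{proof}

\end{document}
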